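\documentclass[11pt]{article}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\XLP}{X_{\mathrm{LP}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\im}{\operatorname{im}}

\title{Tiling the cycle offset zonotope by shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The feasible timetables of a Periodic Event Scheduling Problem (PESP) fall into polytropes, one for each integer point of the cycle offset zonotope.
Bortoletto, Lindner and Masing showed that the arborescences with a fixed root give a fine tiling of this zonotope, that the tiling is the image of the bounded faces of an explicit polyhedron, and that it selects a tropical vertex of every polytrope.
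We derive all three statements from the rule by which path lengths change under a potential.
The proof needs no volume computation, no flows and no theory of zonotopal tilings, and degenerate instances require no separate treatment.
We then recover the bounds on the number of polytropes and on the width of an integral cycle basis, as well as the passage from tiles to polytrope vertices for other tilings.
\end{abstract}

\section{Introduction}

A transit service that repeats every $T$ minutes is planned by assigning times modulo $T$ to its arrivals and departures, subject to bounds on the time between them.
This is the Periodic Event Scheduling Problem (PESP) of Serafini and Ukovich \cite{SU}.
Its discrete decisions are the cycle offsets, which count the periods that elapse around the cycles of the network \cite{LP}.
Bortoletto, Lindner and Masing \cite{BLM} observed that the fractional cycle offsets form a zonotope $Z$, and that the timetables with a given integer offset $z$ form a polytrope $\mathfrak R(z)$ in the sense of \cite{JK}.
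These objects are recalled in Section~\ref{sec:setting}.

The central result of \cite{BLM} links the two geometries.
For each vertex $i$ of the network, the bounded faces of a polyhedron $P_i$ project to a fine tiling of $Z$, with one tile for each arborescence rooted at $i$, and a tile through an integer point $z$ describes the $i$-th tropical vertex of $\mathfrak R(z)$.
The proof there characterises bounded faces by flows, constructs a flow for each arborescence, and obtains the converse by induction.
It then excludes overlaps with a formula for the volume of $Z$, which rests on the general theory of zonotopal tilings.

Several earlier works are close to this result.
Up to an affine change of coordinates, the same tiles appear in de Jong and Shokrieh's decomposition of the Voronoi polytope of a tropical Jacobian \cite[\S7]{dJS}, where they are compared in pairs using the cographic hyperplane arrangement.
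Subdividing a projection of a polytope by selecting a point in each fibre goes back at least to Billera and Sturmfels \cite{BS}.
Backman, Baker and Yuen \cite[\S3]{BBY} do this for general zonotopes, using acyclic signatures, Gordan's alternative and decompositions into signed circuits.
Reachability from a root is used to select representatives by An, Baker, Kuperberg and Shokrieh \cite{ABKS}.

In Section~\ref{sec:proof} we also select one point in each fibre, an extreme element of the distributive lattice studied by Felsner and Knauer \cite{FK}.
The simplification is to describe this point by an equation: all distances from the root vanish, when arcs are measured by their slack.
Moving in a fibre merely translates the vector of distances, by the classical reweighting rule for shortest paths \cite{EK}.
The equation therefore has exactly one solution in each fibre, which gives the tiling, and solving it gives the tropical vertex.
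The same rule supplies the supporting hyperplanes of $P_i$.
Our contribution is this argument; the theorem is that of \cite{BLM}.

The proof of the main theorem is complete at the end of Section~\ref{sec:proof}.
In Section~\ref{sec:consequences} we deduce from it the other principal results of \cite{BLM} on $Z$, including the volume formula.
Section~\ref{sec:outlook} is a brief outlook.

\section{Periodic Timetables and Cycle Offsets}
\label{sec:setting}

\subsection{The Cycle Offset Zonotope}

Let $G=(V,A)$ be a weakly connected loopless digraph with $n$ vertices and cyclomatic number $\mu=|A|-n+1\ge1$.
Let $T>0$ be the period, and let $\ell,u\in\R^A$ satisfy $0<u-\ell<T$, as in \cite[\S4]{BLM}.
The objective function of PESP will play no role.
For $\pi\in\R^V$ and $a=(j,k)\in A$ put $(\nabla\pi)_a\coloneqq\pi_k-\pi_j$, so that $\nabla=-B^\top$ for the incidence matrix $B$.

Fix an \emph{integral cycle basis} $\mathcal B$, that is, a $\Z$-basis of $\ker B\cap\Z^A$ consisting of vectors in $\{-1,0,1\}^A$.
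Let $\Gamma$ be the matrix with these rows.
Over the reals,
\begin{equation}\label{eq:kernel}
\ker\Gamma=(\ker B)^\perp=\im\nabla .
\end{equation}
For a spanning tree $S\subseteq A$, the square matrix $\Gamma_S$ formed by the columns outside $S$ satisfies
\begin{equation}\label{eq:unimodular}
\det\Gamma_S=\pm1 .
\end{equation}
Indeed, $\Gamma_S$ is the identity for the basis of fundamental cycles of $S$, and two $\Z$-bases differ by a unimodular matrix.

\begin{definition}
Let $\XLP\coloneqq\{x\in\R^A\mid\ell\le x\le u\}$ and $\varphi\coloneqq\frac1T\Gamma$.
The \emph{cycle offset zonotope} is $Z\coloneqq\varphi(\XLP)\subseteq\R^\mu$.
Its \emph{generator} $g_a$ is the column $a$ of $\Gamma$ multiplied by $(u_a-\ell_a)/T$.
A \emph{fine zonotopal tiling} is a polyhedral subdivision of $Z$ in which every cell is a translate of a parallelotope
\[
Z_S\coloneqq\sum_{a\notin S}[0,g_a],\qquad S\subseteq A,
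\]
with linearly independent $g_a$, $a\notin S$.
The maximal cells are the \emph{tiles}.
\end{definition}

\subsection{Slacks and Structures}

The digraph $\overline G$ has vertex set $V$ and two arcs for each $a=(j,k)\in A$: an arc $a^+$ from $j$ to $k$, and an arc $a^-$ from $k$ to $j$.
Their \emph{slacks} at a point $y\in\R^A$ are
\[
\sigma_y(a^+)\coloneqq u_a-y_a,\qquad \sigma_y(a^-)\coloneqq y_a-\ell_a .
\]
Thus $y\in\XLP$ if and only if $\sigma_y\ge0$.

\begin{definition}
A \emph{structure} is a set $H$ of arcs of $\overline G$ containing at most one of $a^+,a^-$ for each $a\in A$.
It is a \emph{spanning tree structure} if the underlying arcs form a spanning tree of $G$.
We put
\[
F_H\coloneqq\{x\in\XLP\mid\sigma_x(e)=0\text{ for all }e\in H\}.
\]
\end{definition}

The sets $F_H$ are the faces of the box $\XLP$; all faces are understood to be non-empty.
We have $\dim F_H=|A|-|H|$, and the faces of $F_H$ are the $F_{H'}$ with $H'\supseteq H$.
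In \cite{BLM} the structure $H$ is written $(S,L,U)$, where $L=\{a\mid a^-\in H\}$, $U=\{a\mid a^+\in H\}$ and $S=L\cup U$.

\subsection{Polytropes and Their Tropical Vertices}

The feasible timetables with periodic offset $p\in\Z^A$ form the polyhedron
\begin{align*}
R(p)&\coloneqq\{\pi\in\R^V\mid Tp+\nabla\pi\in\XLP\}\\
&\;=\{\pi\in\R^V\mid \pi_k-\pi_j\le\sigma_{Tp}(e)\text{ for every arc }e=(j,k)\text{ of }\overline G\}.
\end{align*}
The weights $\sigma_{Tp}$ are those called $\kappa(p)$ in \cite{BLM}.
By \eqref{eq:unimodular}, every $z\in\Z^\mu$ equals $\Gamma p$ for some $p\in\Z^A$.
By \eqref{eq:kernel} and connectivity, another choice of $p$ translates $R(p)$ by an element of $(T\Z)^V$.
So the image $\mathfrak R(z)$ of $R(p)$ in the torus $\R^V/((T\Z)^V+\R\mathbf 1)$ depends only on $z$, and it is non-empty exactly when $z\in Z$.
Since $u-\ell<T$, the polytope $R(p)/\R\mathbf1$ embeds in the torus, and we identify it with the \emph{polytrope} $\mathfrak R(z)$.

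\begin{definition}\label{def:vertex}
Let $p\in\Z^A$ and $z=\Gamma p\in Z$.
The \emph{$i$-th tropical vertex} of $\mathfrak R(z)$ is the vector of shortest path distances from $i$ in $(\overline G,\sigma_{Tp})$.
A spanning tree structure $H$ \emph{defines} the point $\pi\in R(p)$ if $Tp+\nabla\pi\in F_H$.
\end{definition}

A point defined by $H$ is a vertex of $\mathfrak R(z)$, because the inequalities indexed by $H$ are tight at it and determine it modulo $\R\mathbf 1$.

\section{The Tiling by Arborescences}
\label{sec:proof}

Fix a root $i\in V$.
Call a structure $H$ \emph{rooted} if every vertex can be reached from $i$ by a directed path in $H$, and put
\[
K\coloneqq\bigcup_{H\text{ rooted}}F_H .
\]
A structure containing a rooted one is rooted, so these faces form a subcomplex of the box.
The minimal rooted structures are the spanning arborescences of $\overline G$ rooted at $i$, that is, the spanning trees of $G$ oriented away from $i$.

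\subsection{Distances from the Root}

For $y\in\R^A$ let $\sigma_y(W)$ be the total slack along a directed walk $W$ in $\overline G$.
Let $\delta(y)_k$ be the minimum of $\sigma_y(W)$ over the simple directed paths $W$ from $i$ to $k$; in particular $\delta(y)_i=0$.

Adding $\nabla\pi$ to $y$ changes the slack of every arc $(j,k)$ of $\overline G$ by $\pi_j-\pi_k$.
If $\pi_i=0$, then for every walk $W$ from $i$ to $k$ these changes telescope to
\begin{equation}\label{eq:walk}
\sigma_{y+\nabla\pi}(W)=\sigma_y(W)-\pi_k .
\end{equation}
Taking minima, we obtain
\begin{equation}\label{eq:key}
\delta(y+\nabla\pi)=\delta(y)-\pi\qquad\text{whenever }\pi_i=0 .
\end{equation}

\begin{lemma}\label{lem:section}
The map $\varphi\colon K\to Z$ is a bijection.
For $x\in\XLP$, the point of $K$ over $\varphi(x)$ is $x+\nabla\delta(x)$.
\end{lemma}

\begin{proof}
Slacks are non-negative on $\XLP$, so $K=\{y\in\XLP\mid\delta(y)=0\}$.
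Let $x\in\XLP$.
By \eqref{eq:kernel}, the points of $\R^A$ over $\varphi(x)$ are the $x+\nabla\pi$ with $\pi_i=0$.
By \eqref{eq:key}, $\delta$ vanishes at exactly one of them, the one with $\pi=\delta(x)$.
This point lies in $\XLP$: its slack on an arc $e=(j,k)$ is $\sigma_x(e)+\delta(x)_j-\delta(x)_k$, which is non-negative by the triangle inequality.
\end{proof}

\subsection{Tiles, Tropical Vertices and Bounded Faces}

Let $C\coloneqq\{\nabla\pi\mid\pi_i=0,\ \pi\le0\}$ be the cone generated by all columns of $B^\top$ but the $i$-th, and let $P_i\coloneqq\XLP+C$.
The following statement contains Theorems~4.21, 4.23 and~4.24 of \cite{BLM}.

\begin{theorem}\label{thm:main}
For every root $i\in V$ the following hold.
\begin{enumerate}[(a)]
\item The sets $\varphi(F_H)$ with $H$ rooted are the cells of a fine zonotopal tiling of $Z$.
Its tiles correspond bijectively to the arborescences rooted at $i$, and hence to the spanning trees of $G$.
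\item The tile $\varphi(F_H)$ contains an integer point $z\in Z$ if and only if $H$ defines the $i$-th tropical vertex of $\mathfrak R(z)$.
\item The bounded faces of $P_i$ are exactly the $F_H$ with $H$ rooted.
In particular they project to the cells of this tiling, and those of dimension $\mu$ correspond bijectively to the arborescences rooted at $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{lem:section}, the linear map $\varphi$ is injective on $K$ and has image $Z$.
It therefore maps each box $F_H\subseteq K$ isomorphically onto a translate of a parallelotope $Z_S$, and these parallelotopes cover $Z$.
Injectivity also gives $\varphi(F_H)\cap\varphi(F_{H'})=\varphi(F_H\cap F_{H'})$, which is empty or a common face.
The maximal cells come from the minimal rooted structures.

(b) Let $z=\Gamma p$ with $p\in\Z^A$.
Write the point of $K$ over $z$ as $x=Tp+\nabla\pi$ with $\pi_i=0$.
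Then \eqref{eq:key} gives $0=\delta(x)=\delta(Tp)-\pi$, so $\pi$ is the $i$-th tropical vertex.
By Lemma~\ref{lem:section}, $z\in\varphi(F_H)$ if and only if $x\in F_H$, which says that $H$ defines $\pi$.

(c) Let $H$ be rooted.
For each $e\in H$ choose a walk $W_e$ in $H$ that starts at $i$ and ends with $e$, and consider the affine function $f(y)\coloneqq\sum_{e\in H}\sigma_y(W_e)$.
It vanishes on $F_H$.
Any $y\in P_i$ has the form $x+\nabla\pi$ with $x\in\XLP$, $\pi_i=0$ and $\pi\le0$, so \eqref{eq:walk} gives
\[
f(y)=\sum_{e\in H}\sigma_x(W_e)-\sum_{e\in H}\pi_{\operatorname{head}(e)}\ \ge\ 0 .
\]
Equality forces $x\in F_H$.
It also forces $\pi=0$, as every vertex other than $i$ is the head of an arc of $H$.
Hence $F_H$ is a bounded face of $P_i$.

Conversely, every $x\in\XLP$ is the sum of $x+\nabla\delta(x)\in K$ and $\nabla(-\delta(x))\in C$, so $P_i=K+C$.
A face of $P_i$ containing $x+c$, with $x\in K$ and $0\ne c\in C$, contains the ray $x+\R_{\ge0}c$.
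Thus a bounded face $F$ lies in $K$, and a relative interior point of $F$ lies in some $F_H$ with $H$ rooted.
Since $F_H$ is a face of $P_i$, it follows that $F$ is a face of $F_H$.
So $F=F_{H'}$ for a rooted $H'\supseteq H$.
Finally, $\dim F_H=\mu$ means $|H|=n-1$, and the rooted structures of this size are the arborescences.
\end{proof}

\begin{example}
Take the running example of \cite{BLM}: the arcs are $01,02,12$, with bounds $[3,12]$, $[2,10]$, $[4,13]$, period $T=10$ and $\Gamma=(1,-1,1)$.
For the root $i=1$ the tiling of $Z=[-0.3,\,2.3]$ is as follows.
\[
\begin{array}{c|c|c}
H & F_H & \varphi(F_H)\\ \hline
\{01^-,02^+\} & x_{01}=3,\ x_{02}=10 & [-0.3,\,0.6]\\
\{01^-,12^+\} & x_{01}=3,\ x_{12}=13 & [0.6,\,1.4]\\
\{12^+,02^-\} & x_{12}=13,\ x_{02}=2 & [1.4,\,2.3]
\end{array}
\]
The timetable $\pi=(0,8,2)$ with $p=(0,0,1)$ gives $x=Tp+\nabla\pi=(8,2,4)$ and $z=1$.
Here $\delta(x)=(5,0,9)$, and $x+\nabla\delta(x)=(3,6,13)$ lies on the second face.
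Its timetable $\pi+\delta(x)$ equals $(0,3,6)$ modulo $\R\mathbf 1$, the tropical vertex of $\mathfrak R(1)$ for this root.
\end{example}

\section{Consequences of the Tiling}
\label{sec:consequences}

\subsection{Volume and the Number of Polytropes}

Write $\mathcal S(G)$ for the set of spanning trees of $G$.
We first recover Corollary~4.4 and Theorems~4.5 and~4.8 of \cite{BLM}.

\begin{corollary}\label{cor:count}
The number of integer points of $Z$, and thus of non-empty polytropes, is at most $|\mathcal S(G)|$.
Moreover,
\[
\vol(Z)=\sum_{S\in\mathcal S(G)}\ \prod_{a\notin S}\frac{u_a-\ell_a}{T}.
\]
\end{corollary}

\begin{proof}
Let $H$ be the arborescence of a spanning tree $S$.
If $x,x'\in F_H$ have integer images, then $x-x'$ vanishes on $S$, so $(x-x')/T$ is integral by \eqref{eq:unimodular}.
As $u-\ell<T$, this forces $x=x'$.
So the tile of $S$ contains at most one integer point.
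Its volume is $\prod_{a\notin S}(u_a-\ell_a)/T$, again by \eqref{eq:unimodular}.
Now sum over the tiles.
\end{proof}

\subsection{The Width of a Cycle Basis}

For $\gamma\in\mathcal B$, the coordinate $z_\gamma=\gamma^\top x/T$ ranges on $Z$ over an interval $I_\gamma$ of length
$s_\gamma\coloneqq\sum_{a:\gamma_a\ne0}(u_a-\ell_a)/T$.
The \emph{width} of $\mathcal B$ is $W_{\mathcal B}\coloneqq\prod_{\gamma\in\mathcal B}|I_\gamma\cap\Z|$.
The next statement is \cite[Theorem~4.32]{BLM}, and its deduction from the volume formula follows that paper.

\begin{corollary}
Let $\varepsilon\coloneqq\min_a(u_a-\ell_a)$.
If $W_{\mathcal B}\ge1$, then
\[
|\mathcal S(G)|\Bigl(\frac{\varepsilon}{T}\Bigr)^{\mu}\le\vol(Z)\le\prod_{\gamma\in\mathcal B}s_\gamma
\le W_{\mathcal B}\prod_{\gamma\in\mathcal B}\frac{s_\gamma}{\max\{\lfloor s_\gamma\rfloor,1\}}<2^\mu\,W_{\mathcal B}.
\]
\end{corollary}

\begin{proof}
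The four inequalities follow, in order, from Corollary~\ref{cor:count}, from $Z\subseteq\prod_\gamma I_\gamma$, from $|I_\gamma\cap\Z|\ge\max\{\lfloor s_\gamma\rfloor,1\}$, and from $s_\gamma<2\max\{\lfloor s_\gamma\rfloor,1\}$.
\end{proof}

The first two inequalities use neither $W_{\mathcal B}\ge1$ nor $u-\ell<T$.
For $\ell=0$ and $u=T\mathbf 1$ they bound $|\mathcal S(G)|$ by the product of the cycle lengths in $\mathcal B$, which is \cite[Theorem~4.31]{BLM}.

\subsection{Other Fine Tilings}

The duality in \cite{BLM} has a second direction, their Theorem~4.13, which leads from the tiles of any fine tiling to ordinary vertices of the polytropes.
In that paper a fine tiling is taken to have one tile for each spanning tree $S$, a translate of $Z_S$; see \cite[Lemma~4.2]{BLM} and the paragraph preceding it.
We state this convention explicitly, because it is not automatic when generators are parallel.

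\begin{example}
For a directed triangle with $\ell=0$, $u=(1,2,3)$ and $T=10$, the interval $Z=[0,\,0.6]$ can be cut into three translates of the same segment $[0,\,0.2]$.
The middle one is not the image of a face of $\XLP$.
\end{example}

That tiles are images of faces is obtained in \cite{BLM} by citing Richter-Gebert and Ziegler \cite{RZ}.
To remain self-contained, we prove it with the familiar device of lifting a tiling by height functions, using Theorem~\ref{thm:main} to determine their range.

\begin{theorem}
Consider a fine zonotopal tiling of $Z$ with one tile for each spanning tree $S$, a translate of $Z_S$.
Then the tile of $S$ equals $\varphi(F_H)$ for a structure $H$ with underlying tree $S$.
If the tile contains an integer point $z$, then $H$ defines a vertex of $\mathfrak R(z)$.
\end{theorem}

\begin{proof}
The second claim follows from the first by \eqref{eq:kernel} and the remark after Definition~\ref{def:vertex}.
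Reversing an arc $a$ and replacing $[\ell_a,u_a]$ by $[-u_a,-\ell_a]$ negates $g_a$ and preserves the images of faces.
So we may assume that no two non-zero generators are negatives of each other.
Below, $g$ ranges over the distinct non-zero generators, and $m_g\coloneqq|\{a\mid g_a=g\}|$.

\emph{Heights.}
Label a directed edge of the tiling by $\pm1$ if its vector is $\pm g$, and by $0$ otherwise.
The labels sum to zero around every $2$-cell, which is a parallelogram.
As $Z$ is simply connected, they are the increments of a function $h_g$ on the vertices of the tiling, unique up to a constant.
Parallel edges of a cell have equal labels, so $h_g$ extends to a continuous function on $Z$ that is affine on each cell.
Its derivative along $g$ is $1$ on tiles having $g$ as an edge vector, and $0$ on the others.

Let $Z_g^-$ and $Z_g^+$ be the sets of points where lines with direction $g$ enter and leave $Z$.
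Each is a union of facets not parallel to $g$, and each is homeomorphic to the orthogonal projection $D_g$ of $Z$ along $g$, hence connected.
No edge in these facets has vector $\pm g$, so $h_g$ is constant on each of the two sets.
Normalise it to be $0$ on $Z_g^-$, and let $c_g$ be its value on $Z_g^+$.
Then $0\le h_g\le c_g$, and $h_g$ is integral at all vertices of the tiling.
Integrating the derivative shows that the tiles with edge vector $g$ have total volume $c_g\,\|g\|\vol_{\mu-1}(D_g)$.
By hypothesis this total is determined by the $Z_S$, so $c_g$ is the same for all tilings considered.

\emph{Comparison.}
For $z\in Z$ let $x$ be the point of $K$ over $z$, and put
\[
t_a(z)\coloneqq\frac{x_a-\ell_a}{u_a-\ell_a},\qquad h_g^*\coloneqq\sum_{a:\,g_a=g}t_a,\qquad\text{so that}\qquad z=\varphi(\ell)+\sum_g h_g^*(z)\,g .
\]
If $t_a(z)>0$, one can move from $z$ in direction $-g_a$ within $Z$, and if $t_a(z)<1$, in direction $g_a$.
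So $h_g^*$ is $0$ on $Z_g^-$ and $m_g$ on $Z_g^+$.
Along an edge of $K$ a single $t_a$ runs from $0$ to $1$, so $h_g^*$ is the height function of the tiling in Theorem~\ref{thm:main}.
Hence $c_g=m_g$, and $h_g=h_g^*$ on $Z_g^-\cup Z_g^+$, a set containing every vertex of $Z$.
The identity
\begin{equation}\label{eq:lift}
z=\varphi(\ell)+\sum_g h_g(z)\,g
\end{equation}
therefore holds at the vertices of $Z$.
Both sides have the same increment along every edge, so it holds at all vertices of the given tiling.

\emph{The face of a tile.}
Let $v+Z_S$ be the tile of $S$.
For each $g$, at most one arc outside $S$ has generator $g$, and if there is one, then $h_g(v)+1=h_g(v+g)\le m_g$.
So we can choose $U\subseteq S$ containing exactly $h_g(v)$ arcs with generator $g$, for every $g$.
By \eqref{eq:lift}, $v=\varphi(\ell)+\sum_{a\in U}g_a$.
Thus $v+Z_S=\varphi(F_H)$ for $H=\{a^+\mid a\in U\}\cup\{a^-\mid a\in S\setminus U\}$.
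\end{proof}

\section{Outlook}
\label{sec:outlook}

Lemma~\ref{lem:section} is also an algorithm.
Given $x\in\XLP$, one shortest path computation with the non-negative lengths $\sigma_x$ returns an arborescence whose tile contains $\varphi(x)$, although the number of tiles may be exponential.
That tile contains at most one integer point.
It would be interesting to test whether this gives a useful rule for rounding the fractional cycle offsets that arise in branch-and-cut methods for PESP.

\end{document}
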